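\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{cor}{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Tors}{\mathrm{Tors}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}

\title[Minimality of mixed quasi-\'etale surfaces]{Minimality of mixed quasi-\'etale surfaces of general type with $p_g=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Surfaces of general type, finite group actions, minimal models}
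\subjclass[2020]{14J29, 14L30, 14E30}

\begin{document}

\begin{abstract}
A mixed quasi-\'etale surface is the minimal resolution $S$ of a quotient $X=(C\times C)/G$, where the finite group $G$ exchanges the factors and acts freely outside a finite set. Those with $p_g=q=0$ and $K_S^2>0$ are known to form 17 families. Any further one of general type with $p_g=0$ would be non-minimal.

With no assumption on $K_S^2$ or on the types of the singularities, we show that there is no further surface in each of four situations: the construction depends on parameters; the fundamental group is infinite; the minimal model has $K^2\geq 5$; $X$ is a $\bbQ$-homology projective plane. In particular exactly nine families depend on parameters, and the values of $K^2$ on the minimal models are exactly $1,2,3,4,8$. The classification for covers of $\bbP^1$ with three branch points is not completed.
\end{abstract}
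\maketitle

\section*{Introduction}

Surfaces of general type with $p_g=0$ have been studied since the work of Campedelli and Godeaux, and they are still not classified. Many of the known examples are quotients of a product of two curves by a finite group. The first of this kind is due to Beauville \cite{Bea}. Their systematic study began with Catanese \cite{Cat00}, who separated the \emph{unmixed} actions, which are diagonal, from the \emph{mixed} ones, which exchange the factors. Free actions with $p_g=0$ were treated in \cite{BCG08}, and unmixed actions with fixed points in \cite{BCGP12,BP12,BP16}.

Let $C$ be a curve of genus at least $2$. Let $G$ act on $C\times C$ by a mixed action that is free outside a finite set, and let $G^0$ be the subgroup preserving the factors. The minimal resolution $S$ of $X=(C\times C)/G$ is called a \emph{mixed quasi-\'etale} (q.e.) \emph{surface}. Frapporti \cite{Fra13} introduced these surfaces. He proved that those with $p_g=q=0$ for which $(C\times C)/G^0$ has only nodes form 13 families. Frapporti and Pignatelli \cite[Theorem A]{FP15} weakened the hypothesis on the singularities to $K_S^2>0$, and obtained the 17 families of Table \ref{tab1}, all minimal and of general type.

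They left open whether there are other mixed q.e.\ surfaces of general type with $p_g=0$. These would have $K_S^2\leq0$. Their algorithm treats one value of $K_S^2$ at a time, and it could not be carried through for these values. We treat all values at once, under any one of four conditions.

\begin{thmA}
Let $S\to X=(C\times C)/G$ be a mixed q.e.\ surface of general type with $p_g(S)=0$. Assume that at least one of the following holds:
\begin{itemize}
\item[(a)] the cover $C\to C/G^0\cong\bbP^1$ has at least four branch points;
\item[(b)] $\pi_1(S)$ is infinite;
\item[(c)] the minimal model of $S$ has $K^2\geq5$;
\item[(d)] $b_2(X)=1$, i.e.\ $X$ is a $\bbQ$-homology projective plane.
\end{itemize}
Then $S$ is minimal, and so it belongs to one of the families of Table \ref{tab1}. The surfaces satisfying (a), (b), (c), (d) form exactly $9$, $6$, $5$, $3$ families respectively.
\end{thmA}

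\begin{table}[ht]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
$K_S^2$&$\Sing(X)$&Type&$|G^0|$&$b_2(X)$&$\pi_1(S)$&Families\\
\hline\hline
1&$2A_1,\,2A_3$&$2^3,4$&16&1&$\bbZ_4$&1\\
\hline
2&$6A_1$&$2^5$&8&2&$\bbZ_2\times\bbZ_4$&1\\
2&$6A_1$&$4^3$&32&2&$\bbZ_2^3$&1\\
2&$A_1,\,2A_3$&$2^3,4$&32&1&$\bbZ_4$&1\\
2&$A_1,\,2A_3$&$2^2,3^2$&18&1&$\bbZ_3$&1\\
2&$3A_1,\,2\times\frac14(1,1)$&$2^3,4$&64&3&$\bbZ_2^3$&1\\
2&$2A_2,\,2\times\frac13(1,1)$&$3^2,4$&384&2&$\bbZ_4$;\ $\bbZ_2^2$&2\\
\hline
3&$\frac18(1,3),\,\frac18(1,5)$&$2^3,8$&32&2&$\bbZ_2\times\bbZ_4$&1\\
\hline
4&$4A_1$&$2^5$&16&2&$\bbZ_2^2\rtimes\bbZ_8$;\ $\infty$&2\\
4&$4A_1$&$4^3$&64&2&$\bbZ_4^2\rtimes\bbZ_2$&1\\
\hline
8&$\emptyset$&$2^5$&32&2&$\infty$&1\\
8&$\emptyset$&$4^3$&128&2&$\infty$&4\\
\hline
\end{tabular}
\medskip
\caption{The 17 families of \cite{Fra13,FP15}}\label{tab1}
\end{table}

The column Type lists the branching indices of $C\to\bbP^1$, with exponents marking repetitions. A cover with $r$ branch points depends on $r-3$ parameters, so (a) classifies all the families that depend on parameters. From (c) we get a statement with no extra hypothesis.

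\begin{cor}
The values of $K^2$ on the minimal models of the mixed q.e.\ surfaces of general type with $p_g=0$ are exactly $1,2,3,4,8$.
\end{cor}

Irregular mixed q.e.\ surfaces of general type are minimal by \cite[Theorem 4.5]{FP15}. On the way to Theorem A we prove a counterpart for regular surfaces of any geometric genus.

\begin{thmB}
Let $S$ be a regular mixed q.e.\ surface of type $(m_1,\dots,m_r)$.
\begin{itemize}
\item[(i)] If $r\geq4$, then $S$ has non-negative Kodaira dimension, and it is minimal provided $|G^0|>m_i^2$ for all $i$. If $r\geq 5$, then $S$ is of general type.
\item[(ii)] If $r=3$ and $\pi_1(S)$ is infinite, then $K_S$ is nef.
\end{itemize}
\end{thmB}

The statement one would most like is that Table \ref{tab1} contains all mixed q.e.\ surfaces of general type with $p_g=0$. We do not prove it; Remark \ref{open} says what is left.

Writing the canonical class as a combination of known curves is a classical way to locate $(-1)$-curves. Fallucca \cite{Fal26} has applied it to unmixed quotients, obtaining a criterion that depends on the singularities. Proposition \ref{canonical} is a form of his decomposition. Our observation is that for $r\geq4$ a single choice of coefficients makes it effective, whatever the singularities are. This leaves the $(-1)$-curves contained in the fibres of the two isotrivial fibrations, which were studied by Polizzi \cite{Pol10}, and the main work in (a) is to exclude them. For (c) we start from a remark of Bauer and Pignatelli \cite{BP12}: a rational curve passes at least three times through the singular points. We apply it to every step of the contraction to the minimal model. Case (d) is a mixed analogue of \cite[Theorem 6.2]{BP16}. We use the computer-assisted results \cite[Theorem A]{FP15} and \cite[Theorem 6.2]{BP16}; our own arguments need no computer.

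Section \ref{notation} fixes the notation. In Section \ref{contracted} we locate and count the curves contracted to the minimal model. Section \ref{pi1} deals with the fundamental group, and Theorem A is proved in Section \ref{class}.

\section{Notation}\label{notation}

We work over $\mathbb C$. We write $\ee(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$, and $\{\theta\}$ is the fractional part of $\theta$.

Let $S\to X=(C\times C)/G$ be a mixed q.e.\ surface. We recall some facts from \cite{Cat00,Fra13}. We may assume that $G^0$ acts faithfully on both factors. Fix $\tau'\in G\setminus G^0$, and put $\tau=\tau'^2$ and $\varphi(g)=\tau'g\tau'^{-1}$. In suitable coordinates
\[
g(x,x')=(gx,\varphi(g)x')\quad(g\in G^0),\qquad \tau'(x,x')=(x',\tau x).
\]
Conversely, these formulas define a mixed action, which is quasi-\'etale if and only if $G\setminus G^0$ contains no involution. The irregularity $q(S)$ is the genus of $C/G^0$. We always assume $q(S)=0$; this is automatic if $S$ is of general type with $p_g=0$.

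Let $p_1,\dots,p_r\in\bbP^1$ be the branch points of $C\to C/G^0$, and let $(m_1,\dots,m_r)$ be the branching indices, called the \emph{type}. The cover is given by generators $h_1,\dots,h_r$ of $G^0$ with product $1$. The group $H_i=\langle h_i\rangle$ is the stabilizer of a point $x_i$ over $p_i$, and $h_i$ acts on its tangent space by $\ee(1/m_i)$. We put
\[
N=|G^0|,\qquad\Theta=-2+\sum_i\Big(1-\frac1{m_i}\Big),
\]
so that $2g(C)-2=N\Theta$ and $K_X^2=N\Theta^2$.

Let $Y=(C\times C)/G^0$, and let $T$ be its minimal resolution. The projections induce fibrations $f,f'\colon T\to\bbP^1$, with fibres $F,F'$. Let $Z_i$ and $Z_i'$ be the strict transforms of the reduced fibres of $Y$ over $p_i$. They are smooth, and are called the \emph{central curves}.

The \emph{order} $n_y$ of a point $y\in Y$ is the order of the stabilizer in $G^0$ of a point above it. A singular point $y$ lies over some $(p_i,p_j)$. It has \emph{type} $(n,a)$, with $0<a<n=n_y$, if a generator of the stabilizer acts on the two tangent directions by $(\ee(a/n),\ee(1/n))$. It is resolved by a \emph{string} $E_y$ of $l_y$ smooth rational curves joining $Z_i$ to $Z_j'$. Their self-intersections $-b_1,\dots,-b_{l_y}\leq-2$ are given by the continued fraction $n/a=[b_1,\dots,b_{l_y}]$. Let $0<a'<n$ be the inverse of $a$ modulo $n$, and put
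\[
k_y=K_TE_y=\sum(b_j-2),\qquad z_y=\frac{a+a'}n .
\]
Note that $n_y\geq k_y+2$.

We write $y\in Z_i$ for the singular points whose string meets $Z_i$, and we put $R_i=\sum_{y\in Z_i}(1-1/n_y)$. By \cite[Theorem 2.1]{Ser96} and \cite[Proposition 2.8]{Pol10} (see also \cite[Section 4]{Fal26}), $Z_i\cong C/\varphi(H_i)$ and
\begin{gather}
-Z_i^2=\sum_{y\in Z_i}\frac{a_y}{n_y},\qquad\qquad 2g(Z_i)-2+R_i=\frac{N\Theta}{m_i},\label{central}\\
\frac N{m_im_j}=Z_iZ_j'+\sum_{y\text{ singular, over }(p_i,p_j)}\frac1{n_y}.\label{count}
\end{gather}
Here $Z_iZ_j'$ is the number of smooth points of $Y$ over $(p_i,p_j)$. The cover $f'\colon Z_i\to\bbP^1$ has degree $N/m_i$ and is unramified outside the $p_j$. At a point of order $n$ over $(p_i,p_j)$ its ramification index is $m_j/n$.

The invariants of $T$ are (\cite[Section 1]{BP12})
\begin{equation}\label{inv}
K_T^2=2K_X^2-\sum_y\Big(k_y+z_y-2+\frac2{n_y}\Big),\qquad
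e(T)=K_X^2+\sum_iR_i+\sum_yl_y .
\end{equation}
With Noether's formula they give
\begin{equation}\label{noether}
24\chi(T)-3K_T^2=\sum_y(k_y+z_y+2l_y).
\end{equation}

The element $\tau'$ induces an involution $\iota$ on $Y$, with $X=Y/\iota$. Let $d$ be the number of its fixed points. By \cite[Section 2]{FP15}, these have even order, $\iota$ lifts to an involution of $T$ with exactly $2d$ fixed points, and $S$ is the minimal resolution of the nodal surface $T/\iota$. We have $\iota(Z_i)=Z_i'$.

Both $K_S$ and $K_T$ are pull-backs of $K_{T/\iota}$. So $S$ and $T$ have the same Kodaira dimension, and $K_S$ is nef if and only if $K_T$ is. If they are of general type, comparing volumes shows that $K^2$ of the minimal model of $T$ is twice that of $S$. The holomorphic Lefschetz formula gives $\chi(T)=2\chi(S)-d/2$, and $q(T)=0$. Hence, as noted in \cite{FP15},
\begin{equation}\label{twocases}
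p_g(S)=0\quad\Longrightarrow\quad (d,p_g(T))=(0,1)\ \text{ or }\ (2,0).
\end{equation}
If $d=0$, then $T\to S$ is \'etale and $\iota$ exchanges the strings in pairs. In that case \eqref{noether} also holds for $S$, with the sum taken over $\Sing(X)$.

\begin{lem}\label{normal}
Assume that all points of $Y$ over $(p_i,p_i)$ have order $m=m_i$. Then $H_i\triangleleft G$, and $Z_i\to\bbP^1$ is Galois with group $G^0/H_i$. Let $W=(G\setminus G^0)/H_i$, and define $a(w)$ by $w^{-1}h_iw=h_i^{a(w)}$.
\begin{itemize}
\item[(i)] The points over $(p_i,p_i)$ correspond to the elements $w\in W$. The point $w$ has type $(m,a(w))$, and $\iota(w)=w^{-1}$.
\item[(ii)] If $h_j=h_i^c$, the points over $(p_i,p_j)$ also correspond to the elements of $W$, and the point $w$ has $a/n=\{c\,a(w)/m\}$.
\end{itemize}
\end{lem}

\begin{proof}
To the point $(x_i,gx_j)$, with $g\in G^0$, attach $w=g^{-1}\tau'$. This identifies the points of $Y$ over $(p_i,p_j)$ with the double cosets $H_jwH_i\subset G\setminus G^0$. The stabilizer is $H_i\cap w^{-1}H_jw$, and an element $k$ of it acts on the second tangent direction as $wkw^{-1}$ acts at $x_j$. For $j=i$, the point $\tau'(x_i,gx_i)$ is $G^0$-equivalent to $(x_i,\varphi(g)^{-1}\tau x_i)$, which corresponds to $w^{-1}$. The hypothesis says that every $w\in G\setminus G^0$ normalizes $H_i$, and these elements generate $G$. All the claims follow.
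\end{proof}

\begin{lem}\label{character}
Let $r=4$, and let $\psi\colon G^0\to\mathbb C^*$ be a character with $\psi\circ\varphi=\psi$. Assume that $\psi(h_j)=\ee(\theta_j)$ with $0<\theta_j<1$ and $\sum\theta_j=2$. Then $p_g(T)\geq1$, and $p_g(T)\geq2$ if $\psi\neq\bar\psi$.
\end{lem}

\begin{proof}
By the Chevalley--Weil formula \cite{CW34}, the characters $\psi,\bar\psi$ occur in $H^0(K_C)$ with multiplicities $\sum\theta_j-1=1$ and $\sum(1-\theta_j)-1=1$. Let $\omega_\psi,\omega_{\bar\psi}$ be eigenforms. The $2$-forms $\omega_\psi(x)\wedge\omega_{\bar\psi}(x')$ and $\omega_{\bar\psi}(x)\wedge\omega_\psi(x')$ are $G^0$-invariant, so they define holomorphic forms on $T$. They are independent if $\psi\ne\bar\psi$.
\end{proof}

\section{On the curves contracted to the minimal model}\label{contracted}

Let $D\subset T$ be the sum of all central curves and all strings. A component $A$ of the string of a point of order $n$ over $(p_i,p_j)$ has multiplicities $e_A$ in $f^*p_i$ and $e'_A$ in $f'^*p_j$. They are positive multiples of $m_i/n$ and $m_j/n$ respectively. For $Z_i$ and $Z_j'$ we put $(e_A,e'_A)=(m_i,0)$ and $(0,m_j)$.

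\begin{prop}[{cf.\ \cite[Section 4]{Fal26}}]\label{canonical}
We have $K_T+D\sim(r-2)(F+F')$. Hence, for rational numbers $\alpha_1,\dots,\alpha_r$,
\[
K_T\sim_\bbQ\Big(r-2-\sum\alpha_i\Big)(F+F')+\sum_{A\subset D}(\alpha_ie_A+\alpha_je'_A-1)A .
\]
\end{prop}

\begin{proof}
The map $(f,f')\colon T\to\bbP^1\times\bbP^1$ is \'etale outside $D$, and along $D$ it is monomial in suitable local coordinates. So $K_T+D$ is the pull-back of the log canonical class of $\bbP^1\times\bbP^1$ with respect to the $2r$ lines over the $p_i$. This class has bidegree $(r-2,r-2)$. For the second formula use $F\sim f^*p_i$ and $F'\sim f'^*p_i$.
\end{proof}

The next proposition contains Theorem B(i).

\begin{prop}\label{four}
Let $r\geq4$. Then $T$ has non-negative Kodaira dimension, and it is of general type if $r\geq5$. All curves contracted to its minimal model lie in $D$, and all its $(-1)$-curves are central. If $Z_i$ is a $(-1)$-curve, then all points of $Y$ over $(p_i,p_i)$ are singular, and $N\leq m_i^2$.
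\end{prop}

\begin{proof}
Take all $\alpha_i=1/2$ in Proposition \ref{canonical}. Since $e_A+e_A'\geq2$, a multiple of $K_T$ is linearly equivalent to an effective divisor supported on $D$. It is big for $r\geq5$, because $F+F'$ is big. An effective pluricanonical divisor contains every contracted curve, and strings contain no $(-1)$-curves.

If $Z_i$ is a $(-1)$-curve, so is $Z_i'=\iota(Z_i)$, and the two are disjoint. By \eqref{count} and \eqref{central}, $N/m_i^2\leq\sum_{y\in Z_i}a_y/n_y=1$.
\end{proof}

Now let $V$ be a smooth surface of general type. Factor the morphism $\pi$ onto its minimal model as $V=V_\beta\to\dots\to V_0$, where $V_k\to V_{k-1}$ is the blow-up of a point $q_k$, with exceptional curve $\Gamma_k$. Let $\eps_k$ be the total transform of $\Gamma_k$ on $V$, and let $P=\pi^*K_{V_0}$. Then $K_V=P+\sum\eps_k$, and each $(-1)$-curve of $V$ is one of the $\eps_k$. From now on ``contracted'' means contracted by $\pi$, unless we say otherwise.

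\begin{lem}\label{general}\
\begin{itemize}
\item[(i)] The curves of degree $0$ with respect to $P$ form a disjoint union of trees of smooth rational curves with normal crossings. A $(-1)$-curve meets at most two of the others.
\item[(ii)] If a reduced connected curve $A$ is not contracted to a point, then $\eps_kA\geq0$ for all $k$. So $K_VA\geq PA+\sum\Gamma A$, where $\Gamma$ runs over any set of $(-1)$-curves.
\item[(iii)] If $V=T$, no connected component of the contracted locus is $\iota$-invariant.
\end{itemize}
\end{lem}

\begin{proof}
(i) These curves arise by blow-ups from smooth points and from ADE configurations on $V_0$. The same description holds after contracting a $(-1)$-curve, which gives the second claim.

(ii) The image $A_k$ of $A$ in $V_k$ is reduced and connected, and has a component different from $\Gamma_k$. So $\eps_kA=\Gamma_kA_k\geq0$.

(iii) The involution $\iota$ descends to $V_0$, where it has finitely many fixed points. Its differential at a fixed point is therefore $-1$. If such a point were blown up, $\iota$ would fix a curve of $T$ pointwise.
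\end{proof}

\subsection{How to count the contracted curves}

In this subsection $V=T$, or $V=S$ and $d=0$. We assume that $V$ is of general type and not minimal. Let $E$ be the sum of the strings on $V$, and let $E^0$ be the sum of its $l_0$ components that are not contracted. Call $k$ \emph{inner} if the strict transform of $\Gamma_k$ is a component of $E$, and let $\beta_E$ be the number of inner indices. Put
\[
s=PE,\qquad\mu_k=\eps_kE,\qquad\lambda_k=\eps_kE^0 .
\]
So $\lambda_k$ is the multiplicity at $q_k$ of the image of $E^0$. As usual, $q_j$ is \emph{proximate} to $q_k$ if it lies on the strict transform of $\Gamma_k$. The difference between $\lambda_k$ and the sum of the $\lambda_j$ over the proximate points is the intersection number of $E^0$ with the strict transform of $\Gamma_k$. In particular it is non-negative.

\begin{lem}\label{mult}\
\begin{itemize}
\item[(i)] We have $s\geq1$ and $\lambda_k\geq1$ for all $k$. A $(-1)$-curve $\Gamma$ with $\Gamma E^0=1$ meets two contracted components of $E$.
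\item[(ii)] If $k$ is not inner, the strict transform of $\Gamma_k$ meets $E$ in at least three points, and $\mu_k\geq3$.
\item[(iii)] Let $k$ be inner. Let $-b$ be the self-intersection of the corresponding component of $E$, and let $\rho$ be the number of its neighbours in $E$ that are not contracted by $V\to V_k$. Then $\mu_k\geq\lambda_k-1\geq b-2$ and $\mu_k\geq\rho+1$.
\end{itemize}
\end{lem}

\begin{proof}
A smooth rational curve not contained in $E$ meets $E$ in at least three points (cf.\ \cite[Section 4]{BP12}). Indeed, an open subset of $C\times C$ is a finite \'etale cover of $V\setminus E$, so otherwise $C\times C$ would contain a rational curve. By Lemma \ref{general}(i), every $(-1)$-curve therefore meets a component of $E$ of positive degree with respect to $P$. There is a $(-1)$-curve over each $q_k$, and (i) follows.

Let $E_k$ be the image of $E$ in $V_k$, so that $\mu_k=\Gamma_kE_k$. By (i), every point of $V_k$ that is blown up later lies on $E_k$. So if $k$ is not inner, the three points above map to three distinct points of $\Gamma_k\cap E_k$. This proves (ii).

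Let $k$ be inner. Then $\mu_k+1=\Gamma_k(E_k-\Gamma_k)\geq\lambda_k$. There are $b-1\geq1$ points proximate to $q_k$, so $\lambda_k\geq b-1$. Moreover $\Gamma_k(E_k-\Gamma_k)$ is $\rho$ plus the sum of the multiplicities, at the proximate points, of the strict transforms of $E_k-\Gamma_k$. We have to show that this sum is at least $2$.

This is clear unless there is only one proximate point $q$, and the image of $E^0$ has multiplicity $1$ there. In that case take a $(-1)$-curve $\Gamma$ over $q$. By (i) it arises by blowing up the intersection of two exceptional curves with inner indices. The older of these, $\Gamma_j$, has at least two proximate points. So $j\neq k$ and $\lambda_j\geq2$, and hence $\Gamma_j$ does not lie over $q$. Therefore $\Gamma_j$ gives a further component of $E_k-\Gamma_k$ through $q$, and the multiplicity at $q$ is at least $2$.
\end{proof}

\begin{prop}\label{master}
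Put
\[
u=\sum_yz_y+\sum_{k\text{ not inner}}(\mu_k-3)+\sum_{k\text{ inner}}(\mu_k-1),\qquad\delta=\sum_k\binom{\lambda_k}2 .
\]
Then $u$ is an integer, $u>\frac23\beta_E$, and
\begin{align}
24\chi(V)-3P^2&=s+2l_0+u,\label{identity}\\
6(\beta-\beta_E)&\leq s^2/P^2+s+2l_0+2\beta_E,\label{hodge1}\\
2\delta&\leq s^2/P^2+s+2l_0.\label{hodge2}
\end{align}
\end{prop}

\begin{proof}
In \eqref{noether} substitute $K_V^2=P^2-\beta$, $\sum k_y=s+\sum\mu_k$ and $\sum l_y=l_0+\beta_E$. This gives \eqref{identity}, so $u\in\bbZ$.

Consider a string $E_y$ with $j\geq 1$ contracted curves, and let $x$ be the sum of $\mu_k-1$ over them. By Lemma \ref{mult}(iii), $x$ is at least the number of double points of the string that lie on a contracted curve. So $x\geq j$, unless the whole string is contracted and $x=j-1$. In this last case we claim that $x+z_y\geq\frac23j$.
\begin{itemize}
\item For $j\geq3$ this is clear.
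\item For $j=2$, both $\mu_k$ are at most $2$. So both $b$ are at most $4$, and $z_y\geq8/15$.
\item For $j=1$ we have $\mu_k=1$. So $b\leq3$, and $z_y\geq2/3$.
\end{itemize}
Some string is not wholly contracted, and it has $z_y>0$. Hence $u>\frac23\beta_E$.

Let $\bar E=\pi_*E=\pi_*E^0$. If $E$ has $\nu$ connected components, then $E^2+K_VE=-2\nu$, that is,
\[
\sum\mu_k(\mu_k-1)=\bar E^2+s+2\nu .
\]
Here $\nu\leq l_0+\beta_E$, and $\bar E^2\leq s^2/P^2$ by the Hodge index theorem. Together with Lemma \ref{mult}(ii) this gives \eqref{hodge1}. The same computation for $E^0$ gives \eqref{hodge2}.
\end{proof}

\section{The fundamental group}\label{pi1}

In this section $r=3$. Let $\gamma_i=m_i/\mathrm{lcm}\{n_y: y\in Z_i\}$, where the least common multiple of the empty set is $1$. All multiplicities in $f^*p_i$ and in $f'^*p_i$ are divisible by $\gamma_i$. The proof of the next lemma follows the argument for the structure theorem of \cite{BCGP12}.

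\begin{lem}\label{finite}
If $\sum1/\gamma_i>1$, then $\pi_1(S)$ is finite.
\end{lem}

\begin{proof}
Let $\bbT=\langle c_1,c_2,c_3\mid c_i^{m_i},\,c_1c_2c_3\rangle$, and let $\Pi$ be the kernel of the map $\vartheta\colon\bbT\to G^0$, $c_i\mapsto h_i$. Put $\bbH=\{(t,t')\in\bbT^2:\varphi\vartheta(t)=\vartheta(t')\}$. By \cite{Fra13}, $\pi_1(S)=\bbG/\Tors(\bbG)$, where $\bbG$ contains $\bbH$ with index $2$ and $\Tors$ denotes the subgroup generated by the elements of finite order. So it suffices to show that $\Pi\times\Pi$ has finite image in $\bbH/\Tors(\bbH)$. By symmetry we need only treat $\Pi\times1$.

The first projection $\bbH\to\bbT$ is onto, so $M=\{t:(t,1)\in\Tors(\bbH)\}$ is normal in $\bbT$. Let $\Sigma\subset\bbT$ be the set of first coordinates of the elements of finite order of $\bbH$. It is a finite union of conjugacy classes, and it contains $c_i^{m_i/n_y}$ for each $y\in Z_i$. So $\langle\Sigma\rangle$ contains every $c_i^{\gamma_i}$, and by the hypothesis it has finite index in $\bbT$.

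If $(t,t')\in\bbH$ has finite order and $k\in\Pi$, the commutator of $(k,1)$ and $(t,t')$ shows that $[k,t]\in M$. Thus in $\bbT/M$ a subgroup of finite index centralizes the image of $\Sigma$, and this image is therefore finite. A finite conjugation-invariant set of elements of finite order generates a finite group (Dicman's lemma, \cite[14.5.7]{Rob}). Hence $\bbT/M$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem B(ii)]
By Lemma \ref{finite}, $\sum1/\gamma_i\leq1$. Choose $\alpha_i\geq1/\gamma_i$ with sum $1$. By Proposition \ref{canonical}, a multiple of $K_T$ is linearly equivalent to an effective divisor supported on $D$. If $K_T$ were not nef, some $Z_i$ would be a $(-1)$-curve. The group of the cyclic cover $C\to Z_i\cong\bbP^1$ would then be generated by the stabilizers, so $\gamma_i=1$. This contradicts $\sum1/\gamma_i\leq1$.
\end{proof}

\section{The classification of the surfaces}\label{class}

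We prove Theorem A by contradiction. Let $S$ be a non-minimal mixed q.e.\ surface of general type with $p_g=0$. By \cite[Theorem A]{FP15}, $K_S^2\leq0$. We show that none of (a), (c), (d) holds. Then (b) does not hold either, by Theorem B(ii). The numbers of families are read off from Table \ref{tab1}.

\subsection{At least four branch points}

Assume $r\geq4$. By Proposition \ref{four}, some $Z=Z_i$ is a $(-1)$-curve. Put $Z'=\iota(Z)$, $m=m_i$ and $t=N/m$. Let $\nu_0$ be the number of points of $Y$ over $(p_i,p_i)$; all of them are singular. Let $\nu_1$ be the number of the other singular points $y\in Z$. Put
\[
\sigma=\sum_{y\text{ over }(p_i,p_i)}\frac1{n_y},\qquad\kappa=R_i-2 .
\]
From \eqref{central} and \eqref{count} we get $\kappa=N\Theta/m$ and
\begin{equation}\label{basic}
\sum_{y\in Z}\frac{a_y}{n_y}=1,\qquad t=m\sigma\geq\nu_0,\qquad\kappa\geq\nu_0+\nu_1-3,\qquad K_X^2=\frac{\kappa^2}\sigma .
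\end{equation}
In particular $\sigma\le1$.

\begin{lem}\label{bounds}\
\begin{itemize}
\item[(i)] Every $y$ over $(p_i,p_i)$ has $k_y\geq2$. At most one has $k_y=2$, and none does if $d=0$.
\item[(ii)] $\nu_1\geq(r-3)t+4-2\nu_0$. In particular $\nu_0+\nu_1\geq4$.
\item[(iii)] $K_X^2+\kappa+\nu_0$ is at most $22$ if $d=0$, and at most $10$ if $d=2$. The inequality is strict if $\nu_1>0$.
\end{itemize}
\end{lem}

\begin{proof}
We use Lemma \ref{general} with $V=T$.

(i) The connected curve $Z+E_y+Z'$ is not contracted to a point, by Lemma \ref{general}(iii). So its canonical degree $k_y-2$ is non-negative. For $y\neq y'$, the curve $A=Z+Z'+E_y+E_{y'}$ is a cycle, so $PA\geq1$. Since $ZA=Z'A=1$, we get $k_y+k_{y'}-2=K_TA\geq3$. If $d=0$, take $y'=\iota(y)$.

(ii) By Hurwitz's formula, $Z\to\bbP^1$ has $(r-2)t+2-\nu_0$ points over the $p_j$ with $j\neq i$. Their ramification indices add up to $(r-1)t$. So at least $(r-3)t+4-2\nu_0$ of them are unramified, and an unramified point has order $m_j>1$.

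(iii) Let $c$ be the number of contracted curves $Z_j$. All contracted curves lie in $D$, so $\beta=\sum l_y-l_0+2c$. Since $e(T)=12\chi(T)-P^2+\beta$, formula \eqref{inv} gives
\begin{equation}\label{euler}
K_X^2+\Big(\sum_jR_j-2c\Big)+l_0=12\chi(T)-P^2\leq12\chi(T)-2 .
\end{equation}
A contracted $Z_j$ is rational, so $R_j>2$. Hence the bracket is at least $\kappa$, and it is larger if some $Z_j$ with $j\neq i$ has a singular point. This happens if $\nu_1>0$. Finally $l_0\geq\nu_0$, because no string over $(p_i,p_i)$ is wholly contracted. We conclude by \eqref{twocases}.
\end{proof}

\begin{lem}\label{list}
We have $t=\nu_0$, and one of the following holds:
\begin{itemize}
\item $d=2$, $r=4$, $1\leq t\leq4$ and $\nu_1=4-t$;
\item $d=0$ and $(t,\nu_1)\in\{(2,2),(2,3),(4,0),(4,1),(4,2),(6,0)\}$.
\end{itemize}
\end{lem}

\begin{proof}
Let $d=2$. The points over $(p_i,p_i)$ have order at least $4$, so $\sigma\leq\nu_0/4$. If $\nu_0+\nu_1\geq5$, then
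\[
K_X^2+\kappa+\nu_0\geq16/\nu_0+2+\nu_0\geq10 .
\]
Equality forces $\nu_0=4$ and hence $\nu_1>0$, against Lemma \ref{bounds}(iii). So $\nu_0+\nu_1=4$. Lemma \ref{bounds}(ii) now gives $(r-3)t\leq\nu_0\le t$.

Let $d=0$. The points over $(p_i,p_i)$ come in pairs of equal order, at least $5$. So $\nu_0$ and $t$ are even, and $\sigma\leq\min(1,\nu_0/5)$. If $\nu_0=2$ and $\nu_1\geq4$, then $K_X^2\geq45/2$. If $\nu_0\geq4$ and $\nu_0+\nu_1\geq7$, then $K_X^2+\kappa+\nu_0\geq24$. Both are excluded, so $(\nu_0,\nu_1)$ is one of the six listed pairs.

Suppose $t>\nu_0$. By Lemma \ref{bounds}(ii), $(\nu_0,\nu_1,t)$ is $(4,2,6)$ or $(6,0,8)$. Since $t=\sum m/n_y$, two of the points over $(p_i,p_i)$ have order $m/2$ and the others have order $m$. So $m\geq10$.
\begin{itemize}
\item In the first case $\sigma\leq3/5$ and $\kappa\geq3$. So $K_X^2+\kappa+\nu_0\geq22$ with $\nu_1>0$, which is excluded.
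\item In the second case $K_X^2+\kappa=4(4-\sigma)/\sigma\leq16$ gives $\sigma\geq4/5$, so $m=10$. A point of order $5$ or $10$ with $k_y\geq3$ has $a_y=1$. Then $\sum a_y/n_y=4/5$, against \eqref{basic}.\qedhere
\end{itemize}
\end{proof}

Since $t=\nu_0$, Lemma \ref{normal} applies. The cover $Z\to\bbP^1$ is Galois of degree $t$, and unramified over $p_i$. If it is unramified over another $p_j$, then $h_j\in H_i$, and $p_j$ contributes $t$ to $\nu_1$. If $d=0$, then $W$ contains no involution. We exclude each value of $t$ in turn.

\medskip\noindent\textbf{Cases $t=3$ and $t=6$.}
Here $\nu_1<t$, so $Z\to\bbP^1$ has $r-1\geq3$ branch points, and its group is not cyclic. So $t=6$, $d=0$ and $G^0/H_i\cong\mathfrak S_3$. This group has trivial centre and no outer automorphisms. Hence $G/H_i\cong\mathfrak S_3\times\bbZ_2$, and $W$ contains an involution, a contradiction.

\medskip\noindent\textbf{Case $t=1$.}
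Here $d=2$, $G^0=H_i$, and $K_X^2=m\kappa^2$ with $\kappa\geq1$. Lemma \ref{bounds}(iii) gives $m<8$. The only point over $(p_i,p_i)$ is fixed by $\iota$, so $m$ is even. It has $k_y\geq2$, so its type is $(4,1)$ or $(6,1)$. Thus $G$ is abelian.

Write $h_j=h_i^{c_j}$ with $0<c_j<m$. By Lemma \ref{normal}(ii) and \eqref{basic}, the four exponents add up to $m$. Up to order they are $(1,1,1,1)$, $(1,1,1,3)$ or $(1,1,2,2)$. Lemma \ref{character} applies to the character of order $2$ in the first two cases, and to a character of order $3$ in the third. So $p_g(T)>0$, against \eqref{twocases}.

\medskip\noindent\textbf{Case $t=4$.}
Again $\nu_1<t$. So $G^0/H_i\cong\bbZ_2^2$, $r=4$ and $\nu_1\in\{0,2\}$. If $\nu_1=0$, then $\kappa=2-4/m$, and \eqref{basic} gives
\begin{equation}\label{t4}
K_X^2+\kappa=m-2,\qquad\sum_{w\in W}a(w)=m .
\end{equation}

Let $d=2$. Then $\nu_1=0$ and $m\leq8$. At least three points over $(p_i,p_i)$ have $k_y\geq3$, and for $m\leq8$ this forces $m\ge5$ and $a_y=1$. The map $w\mapsto a(w)$ is the restriction of a homomorphism to a coset, so its non-empty fibres have equal size. Hence all four $a(w)$ equal $1$, and $m=4$, a contradiction.

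Let $d=0$. Since $W$ has no involution, $G/H_i\cong\bbZ_4\times\bbZ_2$. It is generated by the classes of elements $w\notin G^0$ and $v\in G^0$, and $W=\{w^{\pm1},(wv)^{\pm1}\}$.

Suppose $\nu_1=2$, and let $n$ be the order of these two points. The type of $C\to\bbP^1$ is $(2,2,2n,m)$, up to order. We have $9m/4\leq K_X^2<15$, so $m\in\{5,6\}$ and all $a(w)$ equal $1$. So $H_i$ is central in $G$. Since it contains all commutators,
\[
[w^2,v]=[w,v]^2=[w,v^2]=1 .
\]
Thus $G^0$ is abelian, and $2n$ divides $\mathrm{lcm}(2,m)\leq10$. But $4/m+2/n\leq1$ forces $n\geq6$, a contradiction.

Suppose $\nu_1=0$. Then $m\leq20$ by \eqref{t4}. Put $a_1=a(w)$ and $a_2=a(wv)$. Then
\[
a_1+a_1'+a_2+a_2'=m,\qquad a_1^2\equiv a_2^2,\qquad a_1^4\equiv1\pmod m .
\]
If one of $a_1,a_2$ is $1$, the other equals its own inverse, so it is $m/2-1$. Its string is $[3,2,\dots,2,3]$ and has $k_y=2$, which is excluded.

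Otherwise $a_j+a_j'\geq2\sqrt{m+1}$ for $j=1,2$, so $17\leq m\leq20$. For $m=17,18,19$, every $a\neq1$ with $a^4\equiv1$ has $a+a'\geq m$. So $m=20$ and $a_1,a_2\in\{3,7\}$: all four strings are $[7,3]$, up to orientation. Equality now holds in Lemma \ref{bounds}(iii). By \eqref{euler}, $l_0=4$, there are no other strings, and $Z,Z'$ are the only contracted central curves. But after contracting $Z$ and $Z'$ the eight curves of the strings have self-intersection $-6$ or $-2$. So nothing else is contracted and $l_0=8$, a contradiction.

\medskip\noindent\textbf{Case $t=2$.}
Lemma \ref{bounds}(ii) gives $r=4$. The double cover $Z\to\bbP^1$ is unramified over $p_i$ and over exactly one other point $p_j$. Write $h_j=h_i^c$ with $0<c<m$, and put $m'=m_j$, a divisor of $m$. Since $\nu_1\leq3$, one of the two ramification points is a smooth point of $Y$. So some generator $h_v\notin H_i$ has order $2$.

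Let $(m,a_1)$ and $(m,a_2)$ be the types of the points over $(p_i,p_i)$. Then $a_1^4\equiv a_2^4\equiv1 \pmod m$, and
\begin{equation}\label{t2}
\frac{a_1+a_2}m+\Big\{\frac{ca_1}m\Big\}+\Big\{\frac{ca_2}m\Big\}\leq1,\quad\text{with equality if }\nu_1=2 .
\end{equation}
Each fractional part is at least $1/m'$, so $m'\geq3$. We have $K_X^2=m\kappa^2/2$, where $\kappa\geq2$ if $\nu_1=3$, and $\kappa=2-2/m-2/m'$ if $\nu_1=2$. We claim that $a_1=a_2=1$.

Let $d=0$, so that $a_2=a_1'$, and suppose $a_1\neq1$. The number of nodes over $(p_v,p_v)$ is even, so $N/4=m/2$ is an integer by \eqref{count}. For even $m\leq14$, the strings with $a^4\equiv1$ and $a\not\equiv\pm1$ are, up to orientation,
\[
\tfrac83=[3,3],\quad\tfrac85=[2,3,2],\quad\tfrac{10}3=[4,2,2],\quad\tfrac{12}5=[3,2,3],\quad\tfrac{12}7=[2,4,2].
\]
They all have $k_y\leq2$, and $a=m-1$ gives $k_y=0$. Hence $m\geq16$. Since $K_X^2+\kappa<20$, we get $\nu_1=2$. By \eqref{t2}, $2\sqrt m<a_1+a_1'\leq m(1-2/m')$.
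\begin{itemize}
\item If $m'=3$, then $m>36$ and $\kappa>5/4$.
\item If $m'\in\{4,5\}$, then $m\geq20$ and $\kappa\geq7/5$.
\item If $m'\geq6$, then $m\geq16$ and $\kappa\geq37/24$.
\end{itemize}
In each case $m\kappa^2/2+\kappa>20$, a contradiction.

Let $d=2$, so that $\nu_1=2$ and $K_X^2<8$. For $m\geq12$ we have $\kappa\geq7/6$, and for $m=10,11$ we have $m'\geq5$ and $\kappa\geq7/5$. Both give $K_X^2>8$, so $m\leq9$. The only types with $m\le 9$, $a^4\equiv1$ and $k_y\geq2$ are $(m,1)$ and $(8,3)$. If the claim fails, Lemma \ref{bounds}(i) gives $m=8$ and $\{a_1,a_2\}=\{1,3\}$. Then \eqref{t2} gives $c\in\{1,3\}$, so $m'=8$ and $K_X^2=9$. This contradiction proves the claim.

So $H_i$ is central in $G$, $G^0=H_i\times\langle h_v\rangle$, $m\geq5$ and $2(1+c)\leq m$. Let $k$ be the least integer with $k(1+c)>m/2$. Then $k(1+c)\leq m$ and $k\leq m/4+1<m/2$. Define a character by $\psi(h_i)=\ee(k/m)$ and $\psi(h_v)=-1$. It is not real, and its exponents on the four generators are
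\[
\frac km,\qquad\frac{kc}m,\qquad\frac12,\qquad\frac32-\frac{k(1+c)}m .
\]
They lie in $(0,1)$ and add up to $2$.

Moreover $\psi\circ\varphi=\psi$. If $d=0$, this holds because $G/H_i$ is cyclic, so $G$ is abelian. If $d=2$, then $2(1+c)=m$ and $k=2$, while $\varphi(h_v)$ is $h_v$ or $h_vh_i^{m/2}$. By Lemma \ref{character}, $p_g(T)\geq2$, against \eqref{twocases}.

This proves that (a) does not hold. From now on $r=3$.

\subsection{Minimal models with $K^2\geq5$}

Assume (c). If $d=2$, Proposition \ref{master} for $V=T$ gives $24>3P^2\geq30$. So $d=0$, and we apply the proposition to $V=S$. We have $P^2\geq5$, $\beta=P^2-K_S^2\geq5$, $s\geq 1$, $l_0\geq1$ and
\begin{equation}\label{nine}
s+2l_0+u\leq9 .
\end{equation}

By \eqref{hodge1}, $30\leq s^2/5+s+2l_0+8\beta_E$. If $\beta_E\leq1$, then $u\geq1$ and the right side is less than $24$. If $\beta_E=2$, then $u\geq2$ and the right side is at most $28$. So $\beta_E\geq3$. It follows that $u\geq3$, $s+2l_0\leq6$, $l_0\leq2$ and $1\leq s\leq4$. For these values of $s$, \eqref{hodge2} and \eqref{nine} give
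\begin{equation}\label{delta}
\delta\leq s+l_0-1\leq4,\qquad\delta+u\leq7 .
\end{equation}

Call \emph{cluster} the set of the points $q_k$ lying over one point of $V_0$. Each $(-1)$-curve $\Gamma$ over that point contributes at least $2$ to the multiplicity $\lambda$ of the first point of the cluster. Indeed, either $\Gamma E^0\geq2$, or $\Gamma$ meets two contracted curves and so has coefficient at least $2$ in the total transform of the first exceptional curve.

Since $\delta\leq4$, all $\lambda_k$ are at most $3$. So each cluster has exactly one $(-1)$-curve, its points are linearly ordered, and their multiplicities do not increase. If the last multiplicity is $1$, the last point is proximate to two points, and all the points after the older of the two are proximate to it. Therefore the sequence of multiplicities is one of the following.

\begin{itemize}
\item[(I)] $(2,\dots,2)$, with $k$ entries. By Lemma \ref{mult}(ii), $k\geq2$. The curves other than the last do not meet $E^0$, and each has at most two neighbours among the contracted curves. So they lie in $E$ and form a whole string of type $(k,k-1)$. The cluster contributes $k$ to $\delta$ and at least $(k-2)+2(k-1)/k$ to $u$. The total is at least $3$ for $k=2$, at least $16/3$ for $k=3$, and more than $7$ for $k\geq4$.

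\item[(II)] $(2,\dots,2,1,1)$, with $k\geq1$ entries equal to $2$. In the same way, the curves other than the last form two whole strings, $[2]$ and $[2,\dots,2,3]$, the second of length $k$. The cluster contributes $k$ to $\delta$ and at least $k+(3k-1)/(2k+1)$ to $u$. The total is at least $8/3$ for $k=1$, at least $5$ for $k=2$, and more than $7$ for $k\geq3$.

\item[(III)] $(3)$, $(3,2)$, $(3,1,1)$, $(3,1,1,1)$, $(3,2,1)$ or $(3,2,1,1)$.
\end{itemize}

Suppose that (III) occurs. Since $\beta\geq5$ and $\delta\leq4$, there is exactly one other cluster, namely $(2,1,1)$, and the cluster of kind (III) is $(3,1,1)$ or $(3,1,1,1)$. So $\delta=4$ and $u=3$. The $(-1)$-curve of the latter cluster meets its first and its penultimate curve, and both lie in $E$. The first has $\mu_k\geq2$. The penultimate is a $(-2)$-curve; either it is a whole string, with $z_y=1$, or it has $\mu_k\geq2$. Hence $u\geq5/3+2$, a contradiction.

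So only (I) and (II) occur. By \eqref{delta} and $\beta\geq5$, there are exactly two clusters: one is $(2,1,1)$, and the other is $(2,1,1)$ or $(2,2)$. In both cases $E^0$ is a union of whole strings, and $K_SE^0=s+8$. Let $z^0$ be the sum of the $z_y$ over these strings. Since $u$ is an integer, $z^0\equiv2/3$ modulo $\bbZ$ in the first case, and $z^0\equiv1/3$ in the second.

If $l_0=1$, then $z^0=2/(s+10)$, which is impossible. So $l_0=2$ and $s\leq2$. The two curves have self-intersections $-b,-b'$ with $b+b'=s+12$, and $z^0$ is $2(b+b')/bb'$ or $(b+b')/(bb'-1)$.
\begin{itemize}
\item If $s=2$, then $bb'\in\{24,33,40,45,48,49\}$, and $3z^0$ is never an integer.
\item If $s=1$, then $bb'\in\{22,30,36,40,42\}$, and $3z^0$ is an integer only for the string $[5,8]$, where $z^0=1/3$. Then the second cluster is $(2,2)$ and $\delta=3$, against \eqref{delta}.
\end{itemize}
This proves that (c) does not hold.

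\subsection{$\bbQ$-homology projective planes}

Assume (d). Then $e(X)=3$ and $e(Y)=6-d$. By \cite[Theorem 6.2]{BP16}, if the minimal resolution of an unmixed quotient is of general type with $p_g=0$, then it is minimal precisely when the invariant $\gamma$ of that paper vanishes, that is, when the quotient has $b_2=2$. This excludes $d=2$, so $d=0$.

In this subsection sums run over the $\nu$ singular points $x$ of $X$, unless we say otherwise. By \eqref{inv},
\[
K_X^2=6-2\sum(1-1/n_x).
\]
Also $K_S^2=10-b_2(S)=9-\sum l_x$, so $\sum l_x\geq9$. The pull-back of $K_X$ to $S$ is $L=K_S+\Delta$, where $\Delta$ is effective, has coefficients less than $1$, and is supported on the strings with $k_x>0$. Since $K_X$ is ample and $S$ has a $(-1)$-curve, $K_X^2=LK_S>LP\geq P^2\geq1$. Hence
\begin{equation}\label{orders}
\sum1/n_x>\nu-5/2 .
\end{equation}

Put $\eta_x=k_x+z_x-l_x$. By \eqref{noether}, $\sum\eta_x=-3$. The number $\eta$ is unchanged when $a$ is replaced by $a'$, and it changes sign when $a$ is replaced by $n-a$ (\cite[Section 4]{BP16}, where $\eta=6\gamma$). If $\eta_x$ is an integer, then $a+a'=n$, so $\eta_x=0$. Hence at least two of the $\eta_x$ are not integers, and the corresponding orders are at least $3$.

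If $\nu\geq4$, \eqref{orders} forces the orders to be $(2,2,3,n)$ with $n\leq5$, and then $\sum l_x\leq8$. So there are two possibilities:
\[
\nu=2,\quad K_X^2=2+\sum2/n_x;\qquad\text{or}\qquad\nu=3,\quad K_X^2=\sum2/n_x .
\]

\begin{lem}
All the orders $n_x$ are at most $13$.
\end{lem}

\begin{proof}
Suppose that some $y\in Z_i$ has order $n\geq14$. Then $K_X^2\leq59/21$, and $K_X^2\leq38/21$ if $\nu=3$. Put $m=m_i$ and $\kappa=2g(Z_i)-2+R_i$. Let $\nu_0$ be the number of singular points of $Y$ over $(p_i,p_i)$, and let $\sigma$ be the sum of the inverses of their orders.

Since $\Theta\geq1/6-1/m$, we have $m\Theta\geq4/3$. By \eqref{count}, $K_X^2=(m\Theta)^2(Z_iZ_i'+\sigma)$, and $Z_iZ_i'$ is even because $d=0$. So $Z_iZ_i'=0$, $\nu_0\in\{2,4,6\}$, and
\begin{equation}\label{qh}
K_X^2=(m\Theta)^2\sigma\geq\tfrac{16}9\sigma,\qquad\kappa^2=\sigma K_X^2 .
\end{equation}
If a second index $m_j$ were at least $14$, then $\Theta\geq5/14$ and $K_X^2\geq2m\Theta^2>3$. So $y$ lies over $(p_i,p_i)$.

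If $\nu_0=6$, then $K_X^2=\sigma$, against \eqref{qh}.

Let $\nu_0=4$, so that $\sigma=2/n+2/n'$ for some order $n'$. If $\nu=2$, then $\sigma<1$ and $(2g(Z_i)+2-\sigma)^2=\sigma(2+\sigma)$. This forces $g(Z_i)=0$ and $\sigma=2/3$, so $n\leq12$, a contradiction.

If $\nu_0=4$ and $\nu=3$, then $K_X^2=\sigma+\xi$, where $\xi=2/n''$ and $n''$ is the third order. From $\kappa\geq2-\sigma$ and \eqref{qh} we get
\[
\frac4{4+\xi}\leq\sigma\leq\frac{9\xi}7 .
\]
So either $n''=3$ and $\sigma=6/7$, which is impossible for $n\geq14$, or $n''=2$ and $\sigma\geq4/5$. In the second case $n'\geq3$, so $n'=3$ and $n\in\{14,15\}$. The point of order $3$ has $\eta=\pm2/3$, so $y$ has $\eta=-7/3$ or $-11/3$. This is impossible: for $n=14$ the denominator is wrong, and for $n=15$ the only values with denominator $3$ are $\pm14/3$.

Let $\nu_0=2$. Then $K_X^2=n\kappa^2/2\geq7\kappa^2$, so $0<\kappa<2/3$. Hence $Z_i$ is rational and has exactly one further singular point, say of order $n_1$ and over $(p_i,p_j)$. The cyclic cover $C\to Z_i$ has branching indices $(n,n,n_1)$, so $m=n$ and $N=2n$. By Lemma \ref{normal}, $H_i\triangleleft G$. The double cover $Z_i\to\bbP^1$ is ramified over $p_j$, so $m_j=2n_1$.

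The subgroup $\langle h_j^2\rangle\subset H_i$ is normal in $G$, so all points over $(p_j,p_j)$ have order at least $n_1$. Therefore $\nu=3$ and there are exactly two such points. By \eqref{count}, $2n/m_j^2\leq2/n_1$. So $n\leq4n_1$ and $n_1\geq4$. Then $\kappa\geq17/28$ and $K_X^2>2$, a contradiction.
\end{proof}

For $3\leq n\leq13$ the possible values of $|\eta|$ are the following.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c|c}
n&3&4&5&6&7&8\\\hline
|\eta|&\frac23&\frac32&0,\frac{12}5&\frac{10}3&\frac67,\frac{30}7&\frac34,\frac{21}4
\end{array}
\]
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c|c|c}
n&9&10&11&12&13\\\hline
|\eta|&\frac{16}9,\frac{56}9&0,\frac{36}5&\frac{18}{11},\frac{30}{11},\frac{90}{11}&\frac16,\frac{55}6&0,\frac{12}{13},\frac{48}{13},\frac{132}{13}
\end{array}
\]
If $4\nmid n$, the numerator is even and the denominator is odd. If $4\mid n$, the denominator is even. Since $\sum\eta_x=-3$, at least two orders lie in $\{4,8,12\}$.

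Suppose that $\nu=3$ and that no $\eta_x$ vanishes. The orders cannot be $(4,4,n)$, since then the third $\eta_x$ would be an integer. By \eqref{orders} they are $(4,8,n)$ with $n\leq7$, or $(8,8,3)$, $(8,12,3)$, $(4,12,5)$, $(4,12,3)$. The denominators can cancel only in the last case, and there $|\sum\eta_x|$ is at most $7/3$ or at least $7$.

So exactly two of the $\eta_x$ are non-zero, and by the table both equal $-3/2$. These are two points of type $(4,3)$, whose strings consist of three $(-2)$-curves each. Since $\sum l_x\geq9$, there is a third point $x$, with $\eta_x=0$ and $l_x\geq3$. Its string is $10/3=[4,2,2]$ or $13/5=[3,3,2]$. So $k_x=2$, and $\Delta$ is supported on $E_x$.

Let $\Gamma$ be a $(-1)$-curve of $S$. Then $\Gamma E_x\leq1$: this follows from Lemma \ref{general}(i) if $PE_x=0$, and from Lemma \ref{general}(ii) if $PE_x\geq1$. Hence $L\Gamma=-1+\Delta\Gamma<0$, which is impossible because $L$ is nef. So (d) does not hold, and Theorem A is proved.\qed

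\subsection{The hypotheses and the remaining cases}

\begin{rem}
In case (a) we cannot drop the assumption $p_g=0$. Take $G=\bbZ_{12}$, $G^0=\bbZ_6$, and let $h_1=\dots=h_6$ be a generator of $G^0$. Then $S$ is of general type by Theorem B. Each $Z_i$ is rational and has six points of type $(6,1)$, so it is a $(-1)$-curve.
\end{rem}

\begin{rem}
For $r\geq5$, Theorem B makes the assumption of general type superfluous. So the mixed q.e.\ surfaces with $p_g=q=0$ and $r\geq5$ are exactly the four families of type $2^5$ in Table \ref{tab1}.

For $r=4$ the assumption is needed. Take $G=\bbZ_8\times\bbZ_2$, and let $G^0$ be generated by $h_1=h_2=(2,1)$, $h_3=(0,1)$, $h_4=(4,1)$. The elements outside $G^0$ have doubles $(\pm2,0)$, which lie in no $H_i$, so $d=0$. The surface $Y$ has eight nodes and eight points of type $(4,1)$. By \eqref{inv}, $K_T^2=-4$ and $e(T)=28$, so $p_g(S)=0$. Proposition \ref{canonical} gives $K_T\sim_\bbQ Z_1+Z_2+Z_1'+Z_2'$, a sum of disjoint $(-1)$-curves. So $S$ is an Enriques surface blown up in two points.
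\end{rem}

\begin{rem}\label{open}
A mixed q.e.\ surface of general type with $p_g=0$ that is not in Table \ref{tab1} must have $r=3$, finite fundamental group, $b_2(X)\geq2$, and a minimal model with $K^2\leq4$. We do not know whether one exists. The difficulty is that for $r=3$ a $(-1)$-curve need not lie in $D$. For instance, if $\varphi$ is the identity, the image of the diagonal of $C\times C$ gives one.
\end{rem}

\end{document}
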